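\documentclass[article,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dfn}{\triangleq}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Necessary and Sufficient Conditions for the Optimality of Randomized Posterior Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Posterior matching (PM) is a sequential feedback scheme that conveys a point of the unit interval. Shayevitz and Feder studied the rate of its randomized version under smoothness and moment assumptions. We determine how many bits the scheme actually resolves. For an arbitrary input distribution and memoryless channel, the decoding rate converges almost surely to the mutual information unless the PM kernel is periodic, in which case no positive rate is attained. For an aperiodic kernel with finite mutual information, the number of resolved bits equals the accumulated information density, up to a term bounded in probability, if and only if an explicit Hellinger integral converges. Sufficiency needs no randomization, and implies that Horstein's original scheme attains the channel dispersion. Finally, we find the second-order behavior of the randomized scheme for every aperiodic kernel with finite information variance. It contains an explicit loss term, which can exceed any given sublinear sequence. We also correct the decoder used by Shayevitz and Feder.
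\end{abstract}

\section{Introduction}
Posterior matching (PM), due to Shayevitz and Feder \cite{SF11}, extends the feedback schemes of Horstein \cite{Horstein} and of Schalkwijk and Kailath \cite{SK} to general memoryless channels. The message is a point in the unit interval, and no block length is fixed. After any number $n$ of channel uses the receiver can output an interval $J_n$ that is likely to contain the message, thereby resolving about $S_n=-\log|J_n|$ bits.

The optimality of PM has been established in several settings. The proof in \cite{SF11} requires regularity conditions and a kernel free of fixed points. Naghshvar \textit{et al.} \cite{NJW}, and recently Yavas \cite{Yavas}, analyzed variants with finitely many messages and a random decoding time. Li and El Gamal \cite{LEG} introduced random cyclic shifts, and bounded the error exponent of a fixed-length variant over discrete memoryless channels (DMCs). Shayevitz and Feder \cite{SF16} brought the shifts into the sequential scheme. Their main theorem asserts that $\Pr(S_n/n>I(X;Y)-\eps)\to1$ whenever the kernel and its inverse are absolutely continuous and a moment condition of order $2+\delta$ holds. Mesa \textit{et al.} \cite{Mesa} later showed, for unshifted PM built from invertible transport maps in any dimension, that reliability, ergodicity, and almost sure achievability of all rates below capacity are equivalent. These optimality theorems for sequential PM locate $S_n$ to within $o(n)$.

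In this paper we locate $S_n$ to within a bounded number of bits, and show exactly when this is possible for the randomized scheme (Theorem \ref{th:2}). We also give a second-order formula that requires only aperiodicity and a finite information variance (Theorem \ref{th:3}). To our knowledge, neither result was known even for the binary symmetric channel (BSC). Both rest on a first-order theorem with no regularity assumptions (Theorem \ref{th:1}). That theorem also repairs the main theorem of \cite{SF16}, which does not hold as stated: its decoder must be modified, and periodic kernels must be excluded (Remarks \ref{rem:decoder} and \ref{rem:periodic}).

The proof of Theorem \ref{th:1} is built largely from known ideas. These are the martingale treatment of fixed points in \cite{SF11}, the maximal inequality used in \cite{SF16}, and the passage from reliability to ergodicity to rate in \cite{Mesa}. Its contraction step is close to Malicet's proof \cite{Malicet} of exponential contraction for nonsmooth random circle homeomorphisms, and the periodic exception parallels Antonov's alternative, recalled in \cite{Malicet}. The use of Hellinger distances in Theorem \ref{th:2} is inspired by Kakutani's dichotomy \cite{Kakutani}.

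\section{Preliminaries}
\subsection{Definitions and Basic Lemmas}
Logarithms are to base $2$, and $|\cdot|$ applied to a set is Lebesgue measure. An \textit{arc} is an interval modulo $1$. A sequence of random variables is $O_P(1)$ if it is bounded in probability, and $o_P(1)$ if it tends to zero in probability.

Let $X$ be real valued, and let $Y$ be the corresponding channel output, in a standard Borel space. Write $X=F_X^{-1}(\Theta)$ with $\Theta$ uniform on $(0,1)$, and set $I\dfn I(X;Y)=I(\Theta;Y)\in[0,\infty]$. The \textit{PM kernel} $F_y$ is the c.d.f.\ of $\Theta$ given $Y=y$, extended to $\mathbb R$ by $F_y(\theta+1)=F_y(\theta)+1$. Thus $\E F_Y(\theta)=\theta$. Its inverse $G_y(u)\dfn\inf\{\theta:F_y(\theta)\ge u\}$ satisfies
\begin{equation}\label{eq:galois}
G_y(u)\le\theta\iff u\le F_y(\theta).
\end{equation}
Given $(\Theta,Y)$, let $U$ be uniform on $[F_Y(\Theta-),F_Y(\Theta)]$. By the usual distributional transform, $U$ is uniform on $(0,1)$ and independent of $Y$, and $\Theta=G_Y(U)$ a.s. Define the \textit{information density} and the \textit{maximal stretch} by
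\[
\imath\dfn-\log G_Y'(U)\in(-\infty,\infty],\qquad M(\eps)\dfn\sup_{0<|t|\le\eps}\frac{G_Y(U+t)-G_Y(U)}{t}.
\]
The first four lemmas are proved in the appendix.

\begin{lemma}\label{lem:max}
We have $\Pr(M(1)>a)\le18/a$ for $a>0$. Moreover, $\E\imath=I$, and $\E\log M(\eps)\downarrow-I$ as $\eps\downarrow0$. If $I<\infty$, then $F_Y$ a.s.\ has a density $f_Y$, and $\imath=\log f_Y(\Theta)$.
\end{lemma}

When $I<\infty$, we take $f_y(\theta)$ to be finite, jointly measurable and $1$-periodic in $\theta$, with $\E f_Y(\theta)=1$ for every $\theta$. Then $f_y(\theta)P_Y(dy)$ is a version of the law of $Y$ given $\Theta=\theta$. Define
\[
H^2(\theta,\theta')\dfn\E\Big(\sqrt{f_Y(\theta)}-\sqrt{f_Y(\theta')}\Big)^2,\qquad
h(t)\dfn\int_0^1H^2(\theta,\theta+t)\,d\theta,\qquad
\cE\dfn\int_0^1\frac{h(t)}t\,dt.
\]
Here $H^2\le2$ is the squared Hellinger distance between two output laws, and $h$ is even.

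\begin{lemma}\label{lem:chi}
Let $I<\infty$ and $\chi(x)\dfn(x-1)^2/(x+1)$. Draw $Y$ from its law given $\Theta=\theta$, and put $\varrho=f_Y(\theta')/f_Y(\theta)$. Then $\E\chi(x\varrho)\le\chi(x)+8xH^2(\theta,\theta')$ for all $x\ge0$.
\end{lemma}

A \textit{fixed point} of the kernel is a $\theta\in(0,1)$ with $F_Y(\theta)=\theta$ a.s. The kernel is \textit{periodic} if for some $\lambda\in(0,1)$, a.s., $F_Y(\theta+\lambda)=F_Y(\theta)+\lambda$ for all $\theta$. Equivalently, rotating $\Theta$ by $\lambda$ preserves the law of $(\Theta,Y)$. Following \cite{SF16}, for $\lambda\in(0,1]$ let
\[
L^{(\lambda)}\dfn-\log\frac{G_Y(U+\lambda)-G_Y(U)}{\lambda},\qquad I_\lambda\dfn\E L^{(\lambda)}.
\]

\begin{lemma}\label{lem:L}
Suppose that the kernel is aperiodic and $\E\imath^2<\infty$. Then:
\begin{enumerate}[label=(\roman*)]
\item $L^{(\lambda)}$ is bounded in $\mathcal L^2$, and tends to $\imath$ in $\mathcal L^2$ as $\lambda\to0$.
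\item $0<I_\lambda\le I$ for $\lambda<1$, and $I_1=0$.
\item $I_{\lambda/2}\ge I_\lambda$, and $I_{\lambda'}\ge I_\lambda-I\cdot\lambda'/\lambda$ for all $\lambda'\le\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Setup}
A uniform message point $\Theta_1\in(0,1)$ is sent over the memoryless channel $P_{Y|X}$ with noiseless feedback. The terminals share i.i.d.\ \textit{shifts} $V_n\in[0,1)$, each independent of everything generated before it. We allow any law for the shifts, and write $Z_n\dfn(Y_n,V_n)$. A \textit{decoding rule} is a sequence of arcs $B_n$ determined by $Z^n$. A rate $R$ is \textit{attained} if for every $p_e\in(0,1)$ some rule has $\Pr(\Theta_1\notin B_n)\le p_e$ and $\Pr(|B_n|\le2^{-nR})\to1$.

\subsection{Randomized Posterior Matching}
The transmitter uses the recursion
\[
X_n=F_X^{-1}(\Theta_n),\qquad\Theta_{n+1}=(U_n+V_n)\bmod1,
\]
where $U_n$ is obtained from $(\Theta_n,Y_n)$ as $U$ was from $(\Theta,Y)$. If $I<\infty$, this just means $U_n=F_{Y_n}(\Theta_n)$. Uniform shifts give the randomized scheme of \cite{SF16}, and zero shifts give the classical scheme of \cite{SF11}.

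By induction, $\Theta_{n+1}$ is uniform and independent of $Z^n$. Hence the $Z_n$ are i.i.d., and $\xi_n\dfn(\Theta_n,Y_n,U_n,V_n)$ is a stationary Markov chain, which we extend to all $n\in\mathbb Z$. With uniform shifts, the triples $(\Theta_n,Y_n,U_n)$ are i.i.d. Let $\imath_k$ be the information density at time $k$, and define the \textit{accumulated information density} by $T_0=0$ and $T_k-T_{k-1}=\imath_k$.

Set
\[
K_n\dfn(F_{Y_n}+V_n)\circ\dots\circ(F_{Y_1}+V_1),\qquad K_n^{-1}\dfn G_{Y_1}(\cdot-V_1)\circ\dots\circ G_{Y_n}(\cdot-V_n).
\]
These maps are related as in \eqref{eq:galois}, and $\Theta_1=K_n^{-1}(\Theta_{n+1})\bmod 1$. Therefore the posterior $\pi_n$ of $\Theta_1$ given $Z^n$ is given on arcs by
\begin{equation}\label{eq:post}
\pi_n((a,b])=K_n(b)-K_n(a).
\end{equation}
If $I<\infty$, the chain rule for monotone absolutely continuous maps shows that $\pi_n$ has the density $p_n(\theta)=\prod_{k=1}^nf_{Y_k}(K_{k-1}(\theta))$. In particular, $p_n(\Theta_1)=2^{T_n}$. Integrating $p_n$ over the part of $B_n$ where $p_n<2^{-x}/|B_n|$, we see that every decoding rule satisfies
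\begin{equation}\label{eq:converse}
\Pr\big(\Theta_1\in B_n,\ -\log|B_n|>T_n+x\big)\le2^{-x}.
\end{equation}

Call an arc $(a,b]$ with $0<b-a<1$ \textit{blind} if $\pi_n((a,b])=b-a$ a.s.\ for every $n$. If $I=0$, all such arcs are blind.

\begin{lemma}\label{lem:blind}
\begin{enumerate}[label=(\roman*)]
\item With uniform shifts, a blind arc exists if and only if the kernel is periodic. With zero shifts, one exists if and only if the kernel has a fixed point.
\item If there is no blind arc, then a.s.\ the $\pi_n$-mass of every neighborhood of $\Theta_1$ tends to $1$, and $\{\xi_n\}$ is ergodic.
\end{enumerate}
\end{lemma}

\subsection{Anchored Reversed Iterated Function System (RIFS) Decoding}
The RIFS decoder of \cite{SF11,SF16} pulls an arc of length $1-p_e$ back through $K_n^{-1}$. We anchor this arc at the point $K_n(0)$, which the receiver can update recursively:
\[
J_n\dfn\Big[K_n^{-1}\big(K_n(0)+\tfrac{p_e}2\big),\ K_n^{-1}\big(K_n(0)+1-\tfrac{p_e}2\big)\Big],\qquad S_n\dfn-\log|J_n|.
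\]
By \eqref{eq:post}, the endpoints of $J_n$ are the $p_e/2$ and $1-p_e/2$ quantiles of $\pi_n$. Hence $\pi_n(J_n)\ge1-p_e$.

\begin{remark}\label{rem:decoder}
The anchor cannot be omitted. In \cite{SF16} the shifts are uniform and the initial arc is deterministic. Since $\int_0^1(G_y(u+\lambda)-G_y(u))\,du=\lambda$, each pullback then preserves the expected length. The resulting arc $\widetilde J_n$ has $\E|\widetilde J_n|=1-p_e$, so $\Pr(|\widetilde J_n|\le r)\le p_e/(1-r)$ for $r<1$. The probability in \cite[Theorem 1]{SF16} is therefore asymptotically at most $p_e$. The proof of \cite[Lemma 9]{SF16} omits the case where the lengths tend to $1$.
\end{remark}

\section{Main Results}
Throughout, $p_e\in(0,1)$ is arbitrary and fixed.

\begin{theorem}\label{th:1}
Let $P_{XY}$ and the law of the shifts be arbitrary. If there is no blind arc, then
\[
\lim_{n\to\infty}S_n/n=I(X;Y)\quad\text{a.s.},
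\]
whether $I(X;Y)$ is finite or not. Otherwise, no positive rate is attained. In particular, the first alternative holds for randomized PM exactly when the kernel is aperiodic, and for classical PM exactly when the kernel has no fixed point.
\end{theorem}

By \eqref{eq:converse}, no decoder can correctly resolve many more than $T_n$ bits. The next theorem says when this limit is met.

\begin{theorem}\label{th:2}
Let $I(X;Y)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\cE<\infty$, then for any law of the shifts with no blind arc,
\[
S_n=T_n+O_P(1)\qquad\text{and}\qquad2^{T_n}\max_{\theta\in J_n}|\theta-\Theta_1|=O_P(1).
\]
\item If $\cE=\infty$ and the shifts are uniform, then for every decoding rule and every constant $c$,
\[
\lim_{n\to\infty}\Pr\big(\Theta_1\in B_n,\ -\log|B_n|\ge T_n-c\big)=0.
\]
\end{enumerate}
Thus, for randomized PM with an aperiodic kernel, $S_n-T_n$ is bounded in probability if and only if $\cE<\infty$.
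\end{theorem}

Our last theorem evaluates the loss whether or not $\cE$ is finite.

\begin{theorem}\label{th:3}
Let the shifts be uniform, the kernel aperiodic, and $\E\imath^2<\infty$. Put $\sigma^2\dfn\operatorname{Var}\imath$ and $a(s)\dfn I_{2^{-\lceil s\rceil}}$ for $s>0$, and define $c_n$ by $\int_0^{c_n}ds/a(s)=n$. Then
\[
S_n=T_n-(nI-c_n)+o_P(\sqrt n),
\]
and hence $(S_n-c_n)/\sqrt n\to\mathcal N(0,\sigma^2)$ in distribution. In this limit, $c_n$ may be replaced by $nI$ if and only if $\sum_{j=1}^n(I-I_{2^{-j}})=o(\sqrt n)$.
\end{theorem}

The proofs of Theorem \ref{th:2}(ii) and Theorem \ref{th:3} use the independence created by uniform shifts, and we do not claim these two results for other shift laws.

\begin{corollary}\label{cor}
Consider a DMC of capacity $C$, a capacity-achieving input distribution with $\sigma^2=\operatorname{Var}\imath>0$, and any shift law with no blind arc. Then $(S_n-nC)/\sqrt n\to\mathcal N(0,\sigma^2)$ in distribution. For any real $z$, the first $\lfloor nC-z\sigma\sqrt n\rfloor$ message bits can be read from the midpoint of $J_n$ with error probability at most $Q(z)+o(1)$, where $Q$ is the standard Gaussian tail function.
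\end{corollary}

This applies to Horstein's unshifted scheme. For the BSC, the second-order term above is the best possible among fixed-length feedback codes \cite{PPV}.

\begin{remark}\label{rem:periodic}
Periodic kernels occur within the family treated in \cite{SF16}. Let $X$ be uniform on $\{0,1,2,3\}$, and let $Y$ be its parity observed through a BSC with crossover probability $1/4$. Then $\Theta_1$ is never distinguished from its rotation by $1/2$. On the other hand, suppose $X$ is not constant and distinct inputs have distinct output laws. Then the kernel is aperiodic, since a monotone function on $(0,1)$ that is a.e.\ invariant under a nontrivial rotation is constant.
\end{remark}

\begin{remark}
Given $I<\infty$, the condition $\cE<\infty$ holds in the following cases.
\begin{itemize}
\item The channel is arbitrary, and $X$ is discrete with finite entropy. Indeed, $h(t)\le2\sum_x\min(P_X(x),t)$, so $\cE\le2+2H(X)\ln2$.
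\item $\E\log(1+|X|)<\infty$, and $\|P_{Y|X=x}-P_{Y|X=x'}\|_1\le c|x-x'|^\beta$ for some $c$ and $\beta\in(0,1]$. Truncating $F_X^{-1}$ at $\pm t^{-1/2}$ and using Jensen's inequality gives $h(t)\le2t+4\Pr(|X|>t^{-1/2})+c(2\sqrt t)^\beta$. This covers any additive noise whose density has bounded variation.
\end{itemize}
\end{remark}

\begin{remark}
The moment condition of \cite{SF16} implies $\E\imath^2<\infty$ by Fatou's lemma, but it permits any sublinear loss. Let $X$ be uniform on $(0,1)$, and let $N$ be an independent positive integer with $\Pr(N=1)>0$. Let $Y$ consist of $N$ and the $N$th binary digit of $X$, flipped with probability $1/4$. The kernel is aperiodic and $f_y\in\{1/2,3/2\}$, so the assumptions of \cite{SF16} hold. When $N>j$, the function $f_Y$ has period $2^{-j}$, so $L^{(2^{-j})}=0$. Given any other value of $N$, the mean of $L^{(2^{-j})}$ is at most $I$. Hence $I_{2^{-j}}\le I\Pr(N\le j)$, and since $c_n\le n$,
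\[
nI-c_n=\int_0^{c_n}\frac{I-a(s)}{a(s)}\,ds\ge c_n\Pr(N>n).
\]
Here $c_n\sim nI$, and the tail of $N$ is ours to choose. So the loss can eventually exceed any prescribed $o(n)$ sequence, even though $\imath$ is bounded.
\end{remark}

\section{Proof of Main Results}
\subsection{Proof Sketch}
We first describe the ideas informally. Consider an interval of width $w$ adjacent to the message point. If the posterior were flat on it, its mass at time $k$ would be $w2^{T_k}$. Once this mass is of order one, a bounded number of further steps concentrates the posterior at the scale $w$. The problem is therefore to control the \textit{distortion}, that is, the ratio of the true mass to $w2^{T_k}$.

A maximal inequality shows that the distortion has no first-order effect. More precisely, a step taken when the mass is about $t$ contributes about $h(t)$ to it. The mass grows geometrically, so the total contribution is comparable to $\cE$. Martingale estimates apply to a fixed width, whereas we need the width $2^{-T_n}$, which depends on the future. We deal with this by averaging over all widths on a logarithmic scale and using stationarity. For Theorem \ref{th:3}, note that at resolution $s$ the decoder gains about $a(s)$ bits per step. Resolving $x$ bits should then take $\int_0^xds/a(s)$ steps.

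\subsection{Detailed Proof of Theorem \ref{th:1}}
We use coordinates centered at the transmitted point. Let
\[
\phi_k(s)\dfn F_{Y_k}(\Theta_k+s)-U_k,\qquad\gamma_k(t)\dfn G_{Y_k}(U_k+t)-\Theta_k.
\]
For $j\le n$, let $\Phi_{j,n}\dfn\phi_n\circ\dots\circ\phi_{j+1}$ and $\Gamma_{j,n}\dfn\gamma_{j+1}\circ\dots\circ\gamma_n$. We omit the index $j$ when it is $0$. These maps are nondecreasing, and $\Gamma_{j,n}(0)=0$. By \eqref{eq:galois} and \eqref{eq:post},
\begin{equation}\label{eq:local}
\Gamma_{j,n}(t)\le s\iff t\le\Phi_{j,n}(s),\qquad\pi_n((\Theta_1+s,\Theta_1+s'])=\Phi_n(s')-\Phi_n(s),
\end{equation}
the latter for $0\le s'-s\le1$.

\begin{lemma}\label{lem:trap}
Assume there is no blind arc, and fix $\delta\in(0,1/2)$. Let $\mathcal C_j^N$ be the event that $\Phi_{j,n}(\delta)-\Phi_{j,n}(-\delta)>1-p_e/2$ for all $n\ge j+N$. Its probability does not depend on $j$, and tends to $1$ as $N\to\infty$. If $j\ge0$, $\mathcal C_j^N$ occurs, and
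\[
|\Gamma_j(\pm\delta)|\le r<\min(\Theta_1,1-\Theta_1),
\]
then $J_n\subseteq[\Theta_1-r,\Theta_1+r]$ for all $n\ge j+N$.
\end{lemma}
\begin{proof}
The first claim follows from stationarity, \eqref{eq:local} and Lemma \ref{lem:blind}(ii). For $r'$ slightly larger than $r$, \eqref{eq:local} gives $\Phi_j(r')\ge\delta$ and $\Phi_j(-r')<-\delta$. Hence $[\Theta_1-r',\Theta_1+r']\subset(0,1)$ has $\pi_n$-mass greater than $1-p_e/2$. It therefore contains both quantiles defining $J_n$. Now let $r'\downarrow r$.
\end{proof}

Assume there is no blind arc, so that $I>0$ and the chain is ergodic. Fix $0<R<I$. By Lemma \ref{lem:max}, choose $\eps<1$ with $\E\log M(\eps)<-R$, and let $M_k$ be the value of $M(\eps)$ at time $k$. The ergodic theorem shows that a.s.\ $\prod_{k=1}^jM_k\le2^{-jR}$ for all large $j$. It also shows that $\prod_{k=l+1}^jM_k\to0$ as $l\to-\infty$. Thus $W_j\dfn\sup_{l\le j}\prod_{k=l+1}^jM_k$ is finite and stationary. By backward induction on $l$,
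\begin{equation}\label{eq:contract}
\delta W_j\le\eps\quad\Longrightarrow\quad|\Gamma_{l,j}(\pm\delta)|\le\delta\prod_{k=l+1}^jM_k\le\eps\quad\text{for all }l\le j.
\end{equation}
Choose $\delta$ and then $N$ so that $\{\delta W_j\le\eps\}\cap\mathcal C_j^N$ has positive probability. Let $\nu_n$ be the last $j\le n-N$ at which this event occurs. Such times have a positive limiting density, so $\nu_n/n\to1$ a.s. Lemma \ref{lem:trap} with $r=2^{-\nu_nR}$ gives $S_n\ge\nu_nR-1$ for all large $n$. Letting $R\uparrow I$, we obtain $\liminf S_n/n\ge I$ a.s.

For the upper bound, let $I<R<\infty$. Splitting $J_n$ according to whether $p_n\le2^{nR}$ gives
\[
1-p_e\le\pi_n(J_n)\le2^{nR}|J_n|+\Pr(T_n>nR\mid Z^n).
\]
By the ergodic theorem, $\ind(T_n>nR)\to0$ a.s. If a uniformly bounded sequence tends to zero a.s., then so do its conditional expectations along a filtration \cite[Sec.~4.6]{Durrett}. So the last term vanishes a.s., and $\limsup S_n/n\le R$.

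Finally, suppose an arc of length $\lambda$ is blind. If $B_n$ contains neither of its endpoints, then $\pi_n(B_n)\le\max(\lambda,1-\lambda)$. Consequently
\[
\Pr(\Theta_1\in B_n,\ |B_n|\le r)\le\max(\lambda,1-\lambda)+4r,
\]
which rules out every positive rate when $p_e<\min(\lambda,1-\lambda)$. Lemma \ref{lem:blind}(i) gives the last sentence of the theorem.\qed

\subsection{Detailed Proof of Theorem \ref{th:2}(i)}
From now on $I<\infty$, so $\Phi_k$ is absolutely continuous and $\Phi_k(0)=0$. For a width $w>0$, define
\[
r_k\dfn w2^{T_k},\qquad\Lambda_k(s)\dfn\frac{p_k(\Theta_1+s)}{p_k(\Theta_1)},\qquad D_k^\pm\dfn\frac{|\Phi_k(\pm w)|}{r_k}=\frac1w\int_0^w\Lambda_k(\pm s)\,ds.
\]
Fix $\eps\in(0,1/2)$. Let $\tau_w$ be the first $k\ge0$ with $r_k>\eps$. Let $\zeta_w$ be the first $k\ge 0$ at which $D_k^+$ or $D_k^-$ lies outside $[1/2,2]$.

\begin{lemma}\label{lem:dist}
For every $n$,
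\[
\int_0^\infty\Pr\big(\zeta_w\le\min(\tau_w,n)\big)\frac{dw}w\le192\,n\int_0^{2\eps}\frac{h(t)}t\,dt.
\]
\end{lemma}
\begin{proof}
Let $\Xi_k\dfn\frac1w\int_{-w}^w\chi(\Lambda_k(s))\,ds$, so that $\Xi_0=0$. Let $\mathcal F_k$ be generated by $(\Theta_1,Z^k)$. It determines $\Theta_{k+1}$, and
\[
\Lambda_{k+1}(s)=\Lambda_k(s)\,\frac{f_{Y_{k+1}}(\Theta_{k+1}+\Phi_k(s))}{f_{Y_{k+1}}(\Theta_{k+1})}.
\]
Apply Lemma \ref{lem:chi} for each $s$, and substitute $t=\Phi_k(s)$, for which $dt=2^{T_k}\Lambda_k(s)\,ds$. This gives
\[
\E(\Xi_{k+1}\mid\mathcal F_k)-\Xi_k\le\frac8{r_k}\int_{\Phi_k(-w)}^{\Phi_k(w)}H^2(\Theta_{k+1},\Theta_{k+1}+t)\,dt.
\]
For $k<\min(\zeta_w,\tau_w)$ we have $r_k\le\eps$ and $|\Phi_k(\pm w)|\le2r_k$. Since $\chi$ is convex and nonnegative, Jensen's inequality gives $\Xi_{\zeta_w}\ge\min(\chi(1/2),\chi(2))=1/6$. Stopping at $\min(\zeta_w,\tau_w,n)$ therefore yields
\[
\Pr\big(\zeta_w\le\min(\tau_w,n)\big)\le48\sum_{k=0}^{n-1}\E\left[\frac{\ind(r_k\le\eps)}{r_k}\int_{|t|\le2r_k}H^2(\Theta_{k+1},\Theta_{k+1}+t)\,dt\right].
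\]
Integrate against $dw/w$ inside the expectation, where $dw/w=dr_k/r_k$. Since $\int_{|t|/2}^\infty r^{-2}dr=2/|t|$ and $\Theta_{k+1}$ is uniform, each expectation contributes at most $4\int_0^{2\eps}h(t)\,dt/t$.
\end{proof}

We now pass from widths to times. Let $\mathcal A_k^l$ be the event that
\begin{equation}\label{eq:A}
|\Gamma_{j,k}(\pm\eps/2)|\le2\eps\,2^{T_j-T_{k-1}}\quad\text{for all }k-l\le j<k,
\end{equation}
and let $\mathcal A_k\dfn\bigcap_l\mathcal A_k^l$.

\begin{lemma}\label{lem:pos}
If $I>0$ and $\cE<\infty$, then $\Pr(\mathcal A_0)>0$ for all sufficiently small $\eps$.
\end{lemma}
\begin{proof}
Take $\eps$ so small that the bound in Lemma \ref{lem:dist} is at most $(nI\ln2)/2$. Let $T_k^*\dfn\max_{0\le j\le k}T_j$. For $k\ge1$, we have $\tau_w=k$ exactly when $\eps2^{-T_k^*}<w\le\eps2^{-T_{k-1}^*}$. These sets of widths are disjoint, and have $dw/w$-measure $(T_k^*-T_{k-1}^*)\ln2$.

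Suppose that $\tau_w=k<\zeta_w$ for some $w$. Then $|\Phi_k(\pm w)|\ge r_k/2>\eps/2$. As $\Phi_k=\Phi_{j,k}\circ\Phi_j$, \eqref{eq:local} gives for $0\le j<k$
\[
|\Gamma_{j,k}(\pm\eps/2)|\le|\Phi_j(\pm w)|\le2r_j=2r_{k-1}2^{T_j-T_{k-1}}.
\]
Since $r_{k-1}\le\eps$, the event $\mathcal A_k^k$ occurs. So when $\mathcal A_k^k$ fails, every $w$ with $\tau_w=k$ has $\zeta_w\le k$. Lemma \ref{lem:dist} then implies
\[
\sum_{k=1}^n\E\big[(T_k^*-T_{k-1}^*)\ind(\mathcal A_k^k\text{ fails})\big]\le nI/2.
\]
Now $\E T_n^*\ge nI$ and $0\le T_k^*-T_{k-1}^*\le|\imath_k|$. By stationarity it follows that $\frac1n\sum_{k=1}^n\E[|\imath_0|\ind(\mathcal A_0^k)]\ge I/2$. The events $\mathcal A_0^k$ decrease to $\mathcal A_0$, so dominated convergence gives $\E[|\imath_0|\ind(\mathcal A_0)]\ge I/2$.
\end{proof}

Take $\delta=\eps/2$, and choose $N$ with $\Pr(\mathcal A_0\cap\mathcal C_0^N)>0$. Let $\nu_n$ be the last $k\le n-N$ at which $\mathcal A_k\cap\mathcal C_k^N$ occurs. By ergodicity, $\nu_n$ is well defined, and both $\nu_n$ and $T_{\nu_n-1}$ tend to infinity a.s. Lemma \ref{lem:trap} and \eqref{eq:A} with $j=0$ show that a.s., for all large $n$,
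\[
2^{T_n}\max_{\theta\in J_n}|\theta-\Theta_1|\le2\eps\,2^{T_n-T_{\nu_n-1}}.
\]
By stationarity, the law of the right-hand side does not depend on $n$. This proves the second assertion of (i), and shows that $T_n-S_n$ is bounded above in probability, for every $p_e$.

The opposite bound \eqref{eq:converse} applies only when decoding succeeds. The next lemma removes this restriction.

\begin{lemma}\label{lem:transfer}
Let $J_n',S_n'$ correspond to a second error probability $p_e'$. For any random variable $A$ and any $x>0$,
\[
\Pr(S_n>A+3x)\le p_e'+\Pr(\Theta_1\in J_n',\,S_n'>A+x)+\frac{\Pr(\Theta_1\in J_n,\,S_n>A+x)+\Pr(S_n'<A-x)}{1-p_e}.
\]
\end{lemma}
\begin{proof}
If $S_n>A+3x$, then $S_n'>A+x$ or $S_n>S_n'+2x$. The first two terms bound the probability of the former event. The latter event is determined by $Z^n$, so $(1-p_e)\Pr(S_n>S_n'+2x)\le\Pr(\Theta_1\in J_n,\,S_n>S_n'+2x)$. This is at most the displayed numerator.
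\end{proof}

Apply the lemma with $A=T_n$, using \eqref{eq:converse} and the bound just proved for $S_n'$. Let $n\to\infty$, then $x\to\infty$, and then $p_e'\to0$. We conclude that $S_n-T_n$ is bounded above in probability as well.\qed

\subsection{Detailed Proof of Theorem \ref{th:2}(ii)}
Here the pairs $(\Theta_k,Y_k)$ are i.i.d. Let $\mathcal G_k$ be generated by the pairs at times $1,\dots,k$. It determines $\Phi_k$ and $T_k$. Note that $\cE=\infty$ forces $I>0$.

\begin{lemma}\label{lem:cesaro}
For any $t>0$, any $\alpha\ge1$, and either sign,
\[
\lim_{N\to\infty}\frac1N\sum_{m=1}^N\Pr\big(|\Phi_m(\pm\alpha2^{-T_m})|\ge t\big)=0.
\]
\end{lemma}
\begin{proof}
We treat the plus sign, the other being symmetric. Let $f_y^{(u)}(\theta)\dfn\frac1u\int_0^uf_y(\theta+s)\,ds$, which is a probability density in $\theta$. Put $h^*(u)\dfn\|\sqrt f-\sqrt{f^{(u)}}\|_2^2$, with norms taken under $d\theta\times P_Y$. For $s>0$,
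\[
\Big\|\sqrt{f^{(u)}}(\cdot+s)-\sqrt{f^{(u)}}\Big\|_2^2\le\big\|f^{(u)}(\cdot+s)-f^{(u)}\big\|_1\le2s/u.
\]
The triangle inequality now gives $h(s)\le8h^*(u)+4s/u$. Hence the bounded nondecreasing function $g(r)\dfn\inf_{u\ge r}h^*(u)$ satisfies $g(r)\ge h(r^2)/8-r/2$. It follows that $\int_0^1g(r)\,dr/r=\infty$, and so
\begin{equation}\label{eq:div}
\sum_{j=1}^\infty g(\eta2^{-\kappa j})=\infty\quad\text{for all }\eta,\kappa>0.
\end{equation}

Fix a width $w$, and write $w_k=\Phi_k(w)$ and $D_k=D_k^+=w_k/r_k$. These are a.s.\ positive, $D_0=1$, and $D_{k+1}/D_k=f_{Y_{k+1}}^{(w_k)}(\Theta_{k+1})/f_{Y_{k+1}}(\Theta_{k+1})$. Thus $D_k$ is a $\mathcal G_k$-supermartingale, and $\E(\sqrt{D_{k+1}}\mid\mathcal G_k)=\sqrt{D_k}\,(1-h^*(w_k)/2)$. Summing over $k$,
\begin{equation}\label{eq:comp}
\E\sum_{k=0}^\infty\sqrt{D_k}\,h^*(w_k)\le2.
\end{equation}

Let $\mathcal B_m$ be the event that $T_m\ge0$ and $T_m-T_{m-j}\le\kappa j$ for all $1\le j\le m$. By the strong law of large numbers and time reversal, $\limsup_m\Pr(\mathcal B_m^c)\to0$ as $\kappa\to\infty$. Fix $\kappa$ and $\eta$. Using \eqref{eq:div}, choose $m_0$ with $\sqrt\eta\sum_{j=1}^{m_0}g(\eta2^{-\kappa j})\ge1/\eta$. Call $m\ge m_0$ a \textit{hit} for $w$ if $\mathcal B_m$ occurs, $\alpha\le r_m<2\alpha$, and $w_m\ge t$.

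At a hit, $D_m\ge t/(2\alpha)$ and $r_{m-j}\ge2^{-\kappa j}$ for $1\le j\le m$. There are two ways for a hit to occur.
\begin{itemize}
\item $D_k<\eta$ for some $k<m$. By the maximal inequality for nonnegative supermartingales, the probability that $D$ ever rises from below $\eta$ to $t/(2\alpha)$ is at most $2\alpha\eta/t$.
\item $D_k\ge\eta$ for all $k<m$. Then $w_{m-j}\ge\eta2^{-\kappa j}$, so the sum in \eqref{eq:comp} is at least $1/\eta$. This has probability at most $2\eta$.
\end{itemize}
Two hits $m<m'$ satisfy $T_{m'}-T_m\le1$. By the strong Markov property at the first hit, the expected number of hits for $w$ is thus at most $C_1(2\alpha/t+2)\eta$, where
\[
C_1\dfn\sum_{k\ge0}\Pr(T_k\le1)\le\sqrt2\sum_{k\ge0}\big(\E2^{-\imath/2}\big)^k.
\]
This is finite, because $\E2^{-\imath/2}=\E\int_0^1\sqrt{f_Y}<1$ when $I>0$.

Suppose that $m_0\le m\le N$, $\mathcal B_m$ occurs, and $\Phi_m(\alpha2^{-T_m})\ge t$. Then $m$ is a hit for $w=\alpha2^{-\lfloor T_m\rfloor}$, which lies in a fixed set of at most $\kappa N+1$ widths. The upper limit of the averages in the lemma is therefore at most $\limsup_m\Pr(\mathcal B_m^c)+\kappa C_1(2\alpha/t+2)\eta$. Let $\eta\to0$ and then $\kappa\to\infty$.
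\end{proof}

To pass from averages to all large $n$, we use the following bound.

\begin{lemma}\label{lem:cells}
For any $k\ge0$, $b>0$ and $\rho\in(0,1]$, we have $\Pr\big(\min_\pm|\Phi_k(\pm b\rho2^{-T_k})|>\rho\big)\le4b$.
\end{lemma}
\begin{proof}
Given $Z^k$, cut the circle into $\lceil1/\rho\rceil\le2/\rho$ arcs of $\pi_k$-mass at most $\rho$. On the event in question, the arc $\Delta$ containing $\Theta_1$ has length at most $2b\rho2^{-T_k}$. That is, $p_k(\Theta_1)\le2b\rho/|\Delta|$. Within each arc, the points satisfying this inequality have posterior mass at most $2b\rho$.
\end{proof}

Fix $t,\eta>0$ and $\alpha\ge1$. By Lemma \ref{lem:cesaro} and the law of large numbers, there is an $m$ such that, with probability at least $1-\eta$, we have $\alpha2^{-T_m}\le1$ and $|\Phi_m(\pm\alpha2^{-T_m})|<t$ for both signs. For $n>m$, set $k=n-m$ and $\rho=\alpha2^{-(T_n-T_k)}$. By stationarity, with probability at least $1-\eta$ we have $\rho\le1$ and $|\Phi_{k,n}(\pm\rho)|<t$.

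Since $\rho$ is independent of $\mathcal G_k$, we may condition on it and apply Lemma \ref{lem:cells} with $b=2^c/\alpha$. So outside an event of probability $\eta+2^{c+2}/\alpha$,
\[
\min_\pm|\Phi_n(\pm2^{c-T_n})|<t.
\]
If in addition $\Theta_1\in B_n$ and $|B_n|\le2^{c-T_n}$, then one of the two pieces into which $\Theta_1$ cuts $B_n$ has $\pi_n$-mass less than $t$. Given $Z^n$, this has probability at most $2t$. The probability in (ii) is thus at most $\eta+2^{c+2}/\alpha+2t$ for all $n>m$. This bound can be made arbitrarily small.\qed

\subsection{Detailed Proof of Theorem \ref{th:3}}
By Lemma \ref{lem:L}, $a(s)$ increases from $I_{1/2}>0$ to $I$. Hence $\Psi(x)\dfn\int_0^xds/a(s)$ has slope at least $1/I$, and $\Psi(x)\sim x/I$. In particular, $c_n\sim nI$ and $0\le c_{n+1}-c_n\le I$. Put $A_n\dfn c_n+T_n-nI$.

\begin{lemma}\label{lem:second}
For every $\eta>0$ and either sign,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Pr\Big(\big|\log|\Gamma_n(\pm\delta)|+A_n\big|>\eta\sqrt n\Big)=0.
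\]
\end{lemma}
\begin{proof}
We again treat the plus sign. As in \cite{SF16}, reverse the order of the i.i.d.\ maps: let $\ell_0=\delta$ and $\ell_k=\gamma_k(\ell_{k-1})\in(0,1]$. Then $(\ell_n,T_n)$ has the law of $(\Gamma_n(\delta),T_n)$. By \eqref{eq:contract}, the event $\Omega_\delta\dfn\{\ell_k\to0\}$ has probability tending to $1$ as $\delta\to0$. Write $s_k=-\log\ell_k$ and $x_k=\sum_{j=0}^{k-1}I_{\ell_j}$. Then
\begin{equation}\label{eq:doob}
s_k=s_0+x_k+(T_k-kI)+N_k,
\end{equation}
where $N_k$ is a martingale. Its increments have conditional variances at most $v(\ell_{k-1})$, where $v(\lambda)\dfn\E(L^{(\lambda)}-\imath)^2$.

On $\Omega_\delta$, Lemma \ref{lem:L}(i) shows that the predictable variation $\langle N\rangle_n$ is $o(n)$. Kolmogorov's inequality for the stopped martingale gives $\Pr(\max_{k\le n}|N_k|>u\sqrt n,\ \langle N\rangle_n\le u^3n)\le u$ for any $u>0$. Hence, on $\Omega_\delta$, we have $\max_{k\le n}|N_k|=o_P(\sqrt n)$ and $\max_{k\le n}|s_k-x_k|=O_P(\sqrt n)$. By \eqref{eq:doob}, it remains to show that $x_n=c_n+o_P(\sqrt n)$ there.

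Fix $B>0$ and a point of $\Omega_\delta$, and consider those $n$ with $\max_{k\le n}|s_k-x_k|\le B\sqrt n$. Put $b=B\sqrt n+\log n+1$. Lemma \ref{lem:L}(iii), applied to lengths whose ratio is at most $1/n$, gives for $k\le n$
\[
I_{\ell_k}\le a(x_k+b)+I/n,\qquad\text{and}\qquad I_{\ell_k}\ge a(x_k-b)-I/n\quad\text{if }x_k>b.
\]
Let $C_2=I/I_{1/2}$. Since $a$ is nondecreasing and $0\le x_{k+1}-x_k=I_{\ell_k}\le I$, we obtain
\begin{align*}
\Psi(x_{k+1}+b)-\Psi(x_k+b)&\le1+C_2/n,\\
\Psi(x_{k+1}-b-I)-\Psi(x_k-b-I)&\ge1-C_2/n\qquad\text{if }x_k>b+I.
\end{align*}
Let $k_0$ be the first $k$ with $x_k>b+I$. Summing these inequalities and using the lower bound on the slope of $\Psi$,
\[
n-k_0-C_2+b/I\le\Psi(x_n)\le n+C_2+\Psi(b)-b/I.
\]
On $\Omega_\delta$ we have $x_k/k\to I$, so $k_0=b/I+o(b)$. Also $\Psi(b)=b/I+o(b)$. Therefore $|x_n-c_n|\le I\,|\Psi(x_n)-n|=o(\sqrt n)$. Letting $B\to\infty$ completes the proof.
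\end{proof}

For fixed $N$, we have $A_n-A_{n-N}=O_P(1)$, and $A_n/n\to I>0$. Combine Lemma \ref{lem:second} with Lemma \ref{lem:trap} at $j=n-N$. Letting $n\to\infty$, then $N\to\infty$, and then $\delta\to0$, we find that $\Pr(S_n<A_n-\eta\sqrt n)\to0$ for every $\eta>0$.

Next, suppose that $\Theta_1\in J_n$. By \eqref{eq:local}, $|J_n|\ge\Gamma_n(\delta)$ unless the part of $J_n$ to the right of $\Theta_1$ has posterior mass less than $\delta$. That exception has probability at most $\delta$. So Lemma \ref{lem:second} gives $\Pr(\Theta_1\in J_n,\ S_n>A_n+\eta\sqrt n)\to0$.

Both conclusions hold for every $p_e$. Lemma \ref{lem:transfer}, with $A=A_n$, $x=\eta\sqrt n$ and $p_e'\to0$, now yields $S_n=A_n+o_P(\sqrt n)$. The Gaussian limit follows from the central limit theorem for $T_n$. The final claim follows from $nI-c_n=\int_0^{c_n}(I-a(s))/a(s)\,ds$, since $I_{1/2}\le a\le I$ and $c_n\sim nI$.\qed

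\begin{proof}[Proof of Corollary \ref{cor}]
For a capacity-achieving input, $\E(\imath\mid\Theta)=C$ a.s. Hence $T_n-nC$ is a martingale whose increments are stationary, ergodic and bounded, with variance $\sigma^2$. Such a martingale satisfies the central limit theorem \cite{Billingsley}. Since $\cE<\infty$, Theorem \ref{th:2}(i) gives the first claim.

Let $k=\lfloor nC-z\sigma\sqrt n\rfloor$. A bit error requires that the midpoint of $J_n$ be farther than $2^{-k}/n$ from $\Theta_1$, or that $\Theta_1$ be within $2^{-k}/n$ of a multiple of $2^{-k}$. By Theorem \ref{th:2}(i), the first event has probability at most $\Pr(T_n<k+2\log n)+o(1)=Q(z)+o(1)$. The second has probability at most $2/n$.
\end{proof}

\appendix
\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $\mu$ be the Stieltjes measure of $G_y$ restricted to $(-1,2)$. Its mass is at most $3$. Given $Y=y$, the variable $M(1)$ is at most twice the Hardy--Littlewood maximal function $\mu^*$ at $U$. The maximal inequality $|\{\mu^*>x\}|\le3\|\mu\|/x$ \cite[Ch.~7]{Rudin} gives the first claim. Hence $\log^+M(1)$ is integrable. Monotone functions are a.e.\ differentiable, so $M(\eps)\downarrow2^{-\imath}$ a.s. Monotone convergence gives $\E\log M(\eps)\downarrow-\E\imath$.

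Wherever $G_y$ is differentiable, the symmetric derivative of $F_y$ at $G_y(u)$ is $1/G_y'(u)\in(0,\infty]$. Decompose the law of $\Theta$ given $Y=y$ into absolutely continuous and singular parts. The symmetric derivative equals the density almost everywhere for the first part, and equals $\infty$ almost everywhere for the second \cite[Ch.~7]{Rudin}. Thus $\E(\imath\mid Y=y)$ is the relative entropy of this law with respect to the uniform law, whether finite or infinite. Averaging over $y$ proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Since $\chi(x)=x-3+4/(1+x)$,
\[
\chi(x\varrho)-\chi(x)=x\chi'(x)(\varrho-1)+\frac{4x^2(\varrho-1)^2}{(1+x)^2(1+x\varrho)}.
\]
As $(1+x)(1+x\varrho)\ge x(1+\varrho)$, the last term is at most $4x(\varrho-1)^2/(1+\varrho)\le8x(\sqrt\varrho-1)^2$. As $\chi'\ge-3$ and $\E\varrho\le1$, the first term has mean at most $3x(1-\E\varrho)$. Finally, $H^2(\theta,\theta')=\E(\sqrt\varrho-1)^2+(1-\E\varrho)$.
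\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
An increment of $G_y$ is at least the integral of $G_y'$. By Jensen's inequality,
\[
-\log M(1)\le L^{(\lambda)}\le\frac1\lambda\int_0^\lambda-\log G_Y'(U+s)\,ds.
\]
The left side is in $\mathcal L^2$, by Lemma \ref{lem:max} and because $M(1)\ge1$. The right side has mean $I$ and norm at most $\|\imath\|_2$. It tends to $\imath$ in $\mathcal L^2$, by continuity of translations. Since $L^{(\lambda)}\to\imath$ a.s., we obtain (i) and $I_\lambda\le I$.

Next, $\E2^{-L^{(\lambda)}}=1$, so $I_\lambda\ge0$. Equality holds exactly when $G_Y(u+\lambda)=G_Y(u)+\lambda$ a.s.\ for almost all $u$, and hence for all $u$ by left continuity. For $\lambda<1$ this means that the kernel is periodic. This proves (ii).

The log-sum inequality, applied to adjacent intervals, shows that $\lambda\mapsto\lambda I_\lambda$ is subadditive. This gives $I_\lambda\le I_{\lambda/2}$. Splitting $\lambda$ into pieces of length $\lambda'$ and a shorter remainder gives $\lambda I_\lambda\le\lambda I_{\lambda'}+\lambda'I$.
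\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blind}]
(i) If $\lambda$ is a period, then every arc of length $\lambda$ is blind by \eqref{eq:post}. Conversely, let $(a,a+\lambda]$ be blind under uniform shifts. Then $K_1(a+\lambda)=K_1(a)+\lambda$, and $K_1(a)$ is uniform modulo $1$ and independent of $Y_2$. Blindness at time $2$ gives $F_Y(\theta+\lambda)=F_Y(\theta)+\lambda$ a.s.\ for almost all $\theta$, and hence for all $\theta$ by right continuity.

With zero shifts, a fixed point $\theta$ makes $(0,\theta]$ blind. If there is none, then the continuous periodic function $e(\theta)\dfn\E|F_Y(\theta)-\theta|$ vanishes only at the integers. The bounded martingale $K_n(\theta)$ converges, and $\E e(K_n(\theta))=\E|K_{n+1}(\theta)-K_n(\theta)|\to0$. Its limit is therefore an integer, so no arc is blind.

(ii) For $0\le b-a\le1$, let $\beta_k(a,b)\dfn\E|K_k(b)-K_k(a)-(b-a)|$ and $\beta\dfn\sum_{k\ge1}2^{-k}\beta_k$. Since $\E|K_k(a)-K_k(a')|=|a-a'|$, the function $\beta$ is Lipschitz. It is invariant under adding an integer to both arguments, and is positive for $0<b-a<1$ by assumption. By compactness, it is bounded away from zero on $\{\eta\le b-a\le1-\eta\}$ for every $\eta>0$.

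The bounded martingale $m_n\dfn\pi_n((a,b])$ converges, and $\E\beta_k(K_n(a),K_n(b))=\E|m_{n+k}-m_n|\to0$ for each $k$. Thus $\E\beta(K_n(a),K_n(b))\to0$, and the limit of $m_n$ lies in $\{0,1\}$. This limit is $\Pr(\Theta_1\in(a,b]\mid Z^\infty)$, so it equals $\ind(\Theta_1\in(a,b])$ a.s. Applying this to all rational $a,b$ proves the concentration of $\pi_n$. It also shows that $\Theta_1$ is a.s.\ a function of $Z^\infty$.

For ergodicity (cf.\ \cite{Mesa}), let $\mathcal B$ be a shift-invariant event of $\{\xi_n\}_{n\ge1}$, and let $q(\theta)\dfn\Pr(\mathcal B\mid\Theta_1=\theta)$. By the Markov property and martingale convergence, $q(\Theta_{n+1})=\Pr(\mathcal B\mid\xi_1,\dots,\xi_n)\to\ind(\mathcal B)$ in $\mathcal L^1$. By stationarity, $\E|q(\Theta_{n+1})-\ind(\mathcal B)|$ does not depend on $n\ge0$, so it is zero. Since $\Theta_{n+1}$ is independent of $Z^n$, the event $\mathcal B$ is independent of $Z^\infty$. But $\ind(\mathcal B)=q(\Theta_1)$ is also a function of $Z^\infty$. Hence $\Pr(\mathcal B)\in\{0,1\}$.
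\end{proof}

\end{document}
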